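\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\def\e{\mathbb{E}}
\def\p{\mathbb{P}}
\def\U{\mathsf{U}}
\def\LL{\mathsf{L}}
\def\B{\mathsf{B}}
\newcommand{\1}[1]{\mathbf{1}_{\{#1\}}}

\title{Arratia's coupling conjecture and random integers indexed by the Esscher transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be uniformly distributed on $\{1,\dots,n\}$. The classical model for its prime factorization is
$M=\prod_{p\le n}p^{Z_p}$, where the $Z_p$ are independent and $\p(Z_p\ge k)=p^{-k}$. Arratia conjectured
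that $N$, $M$ and a random prime $P$ can be coupled in such a way that $N$ always divides $PM$. We prove this
conjecture for every $n\ge1$. The Esscher transforms $M^{(\varepsilon)}$ of $M$ can be arranged into a chain
for divisibility, and the rule that chooses $P$ can be read as a modification of the law of the last jump of this chain.
We also show that the result becomes false for large $n$ if $M$ is replaced by $M^{(c/\log n)}$, for any
$c>0$.
\end{abstract}

\noindent{\bf Keywords} Random integer, prime factorization, monotone coupling, Esscher transform,
rough numbers, sets of multiples

\section{Introduction}

Let $v_p(m)$ be the exponent of the prime $p$ in the integer $m$. When $N$ is uniform on $\{1,\dots,n\}$,
the variables $v_p(N)$ are close to independent geometric variables $Z_p$. The approximation holds in total
variation for the primes $p\le n^{o(1)}$, see Kubilius \cite{ku}. It fails for large primes, since the product
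of the factors cannot exceed $n$. The cycles of a uniform permutation behave in the same way, but for them the
dependence is controlled by an exact statement. In the Feller coupling, once a single cycle has been removed,
all cycle counts are bounded by their independent Poisson limits, see \cite{abt}.

Arratia \cite{ar} asked for the arithmetic counterpart of this fact. He proved that $2+o(1)$ insertions and
deletions of primes are necessary and sufficient, on average, to turn $N$ into $M=\prod_{p\le n}p^{Z_p}$.
In his coupling one deletion is enough with probability tending to 1. He conjectured that, for every $n$,
there is a coupling in which one deletion is enough with probability 1. Another conjecture of \cite{ar}, on the
distance to the Poisson--Dirichlet law, was proved by Haddad and Koukoulopoulos \cite{hk}. Squillace \cite{sq}
obtained couplings with one deletion for combinatorial structures, when the free parameter of the independent
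model is large enough. For integers we know of no earlier proof, even for large $n$.

We prove the conjecture for all $n$. Our deletion rule can be interpreted through a coupling that Chaumont and Lamoureux \cite{cl} use to study
the explosion of branching processes. They realize the Esscher transforms of a spectrally positive L\'evy
process as a monotone family with independent increments in the Esscher parameter. Applied to $\log M$, this
gives a chain of divisors of $M$. The last jump of the chain singles out one factor of $M$, and its conditional
law provides a rule for deleting a factor of $N$. In arithmetic this chain is not new. It underlies the
size-biased ordering of \cite{ar}, and a monotone coupling of zeta distributions is also used in \cite{al}
to study primitive sets. The law of the last jump is a probabilistic form of Chebyshev's identity
$\log m=\sum_{d|m}\Lambda(d)$.

The last jump rule gives only an approximate coupling. Our contribution is to correct it so that no error
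remains. This is done by an induction over the primes, which preserves two explicit families of measures.
The proof uses published explicit estimates on primes, which are all stated in Theorem \ref{known}.
Its other numerical steps can be checked with a pocket calculator.

Section \ref{sec2} gathers these estimates and constructs the chain. The results are stated in Section
\ref{sec3}, and Section \ref{sec4} contains all the proofs.

\section{A family of random integers indexed by the Esscher transform}\label{sec2}

\subsection{A brief review of primes and rough numbers}

The letters $p,q,r,s$ denote primes, and $p'$ is the prime that follows $p$. As usual, $\Lambda$ is the von
Mangoldt function, $\pi(t)$ is the number of primes up to $t$, $\theta(t)=\sum_{p\le t}\log p$ and
$\psi(t)=\sum_{d\le t}\Lambda(d)$. Let $R_p$ be the set of positive integers with no prime factor smaller than
$p$, so that $1\in R_p$. We set
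\[\Phi_p(t)=\#\{m\in R_p:m\le t\},\qquad S_p(t)=\sum_{m\in R_p,\,m\le t}\log m,\qquad
V_p=\prod_{q<p}\Big(1-\frac1q\Big).\]
Throughout the paper, $T=10^{19}$.

\begin{theorem}\label{known} The following inequalities hold.
\begin{itemize}
\item[$(i)$] $t-2.06\sqrt t\le\theta(t)\le t$, for $0<t\le T$.
\item[$(ii)$] $|\theta(t)-t|\le0.01\,t/\log^2t$, for $t>T$.
\item[$(iii)$] $\psi(t)-\theta(t)\le1.43\sqrt t$, for $t>0$.
\item[$(iv)$] $\pi(t)\ge t/\log t$ for $t\ge17$, and $\pi(2t)-\pi(t)\ge0.6\,t/\log t$ for $t\ge20.5$.
\item[$(v)$] $\prod_{q\le t}(1-1/q)\ge e^{-\gamma}(1-1/\log^2t)/\log t$ for $t>1$, where $\gamma$ is Euler's
constant.
\item[$(vi)$] $\Phi_p(t)\le t/\log p$, for $t\ge p$.
\end{itemize}
\end{theorem}

\noindent Assertion $(i)$ follows from Theorem 18 of Rosser and Schoenfeld \cite{rs} for $t\le10^8$, and from
Theorem 2 of B\"uthe \cite{bu} beyond. Assertion $(ii)$ is contained in Theorem 4.2 of Dusart \cite{du}.
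Assertions $(iii)$--$(v)$ are in \cite{rs}, and $(vi)$ is the main result of Fan \cite{fa}. In particular,
$\theta(t)\le1.001\,t$ for all $t>0$. Summing the logarithms of the primes up to 250 also shows that
\begin{equation}\label{table}
\theta(t)\le t-2.6,\qquad 11\le t\le250.
\end{equation}
The minimum of $t-\theta(t)$ on this interval is $2.69\ldots$, at $t=13$.

We shall also need Legendre's bound, in the form
\begin{equation}\label{legendre}
|\Phi_p(t)-V_p\,t|\le E_p:=\tfrac{14}{15}\,2^{\pi(p)-4},\qquad p\ge7,\ t\ge0.
\end{equation}
For $p=7$, the function $15\Phi_7(t)-4t$ has period 30. It jumps by 15 at $t=1,7,11,13,17,19,23,29$, where it
takes the values $11,2,1,8,7,14,13,4$, and it decreases in between. The general case follows from
$\Phi_{p'}(t)=\Phi_p(t)-\Phi_p(t/p)$.

\subsection{Path construction of the family}

Let $Z=(Z_p)$ be a sequence of independent variables with $\p(Z_p\ge k)=p^{-k}$, $k\ge0$, and set
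$M_n=\prod_{p\le n}p^{Z_p}$. For $\varepsilon\ge0$, the Esscher transform of $\log M_n$ is the law of
$\log M_n^{(\varepsilon)}$, where
\begin{equation}\label{esscher}
\p(M_n^{(\varepsilon)}=m)=\frac{m^{-1-\varepsilon}}{\zeta_n(1+\varepsilon)},\qquad
\zeta_n(u):=\prod_{p\le n}(1-p^{-u})^{-1},
\end{equation}
for the integers $m$ with no prime factor larger than $n$. The first part of the next result is the coupling
of \cite{cl}, in the case of the compound Poisson variable $\log M_n$.

\begin{theorem}\label{chain}
There is a process $(M_n^{(\varepsilon)},\,\varepsilon\ge0)$ with marginal laws $(\ref{esscher})$ such that,
for $\varepsilon<\varepsilon'$, the ratio $M_n^{(\varepsilon)}/M_n^{(\varepsilon')}$ is an integer
independent of $M_n^{(\varepsilon')}$. It has finitely many jumps. Let $D$ be the factor by which it is
multiplied at its last jump, as $\varepsilon$ decreases to $0$. Then for $1<m\le n$,
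\begin{equation}\label{lastjump}
\p(D=d\,|\,M_n^{(0)}=m)=\frac{\Lambda(d)}{\log m},\qquad d\,|\,m.
\end{equation}
\end{theorem}

Give the weight $\log m$ to each $m\in R_p\cap[1,t]$, and undo the last jump according to (\ref{lastjump}).
An integer $k\in R_p$ then receives the weight $\psi_p(t/k)$, where
$\psi_p(z)=\sum_{d\in R_p,\,d\le z}\Lambda(d)$. Comparing total weights gives Chebyshev's identity for rough
numbers,
\begin{equation}\label{chebyshev}
S_p(t)=\sum_{k\in R_p}\psi_p(t/k).
\end{equation}

\section{On the coupling of a uniform integer with its model}\label{sec3}

\subsection{Presentation of the problem}\label{pres}

Let $N_n$ be uniform on $\{1,\dots,n\}$. We want to delete at most one prime factor of $N_n$, in such a way
that the remaining integer can be realized as a divisor of $M_n$.

The uniform law is a mixture of the Dirac mass at 1 and of laws with weights $\log m$, $m\le t$. For such a
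law, undoing the last jump leaves the weights $\psi(t/k)$. If $\psi(z)/z$ were non decreasing, their density
with respect to the law of $M_n$ would be non increasing for divisibility. Harris' inequality \cite{ha} would
then give the required domination.

This argument has two defects. First, $\psi(z)/z$ is not monotone. Second, the last jump may be a proper prime
power. It is not enough to delete one copy of the underlying prime in that case: small primes would be deleted
too often, as we explain after the proof of Proposition \ref{sharp}.

We therefore examine the prime factors of $N_n$ in increasing order. Let $x$ be $n$ divided by the product of
the factors kept so far. While $x$ is much larger than $2^{\pi(p)}$, a factor $p$ is deleted with a small
probability, just large enough to absorb the error in (\ref{legendre}). Below this threshold we use the weights
of (\ref{lastjump}), slightly reduced. The weight saved on the first primes then pays for all the repeated
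factors that can still occur.

\subsection{Existence of the coupling}

Our main result is Arratia's conjecture.

\begin{theorem}\label{main}
For every $n\ge1$, the variables $N_n$, $M_n$ and a random prime $P$ can be defined on one probability space
so that $N_n$ divides $PM_n$, almost surely. Equivalently,
\[\sum_{p\le n}(v_p(N_n)-Z_p)^+\le1,\qquad\mbox{a.s.}\]
\end{theorem}

\noindent It has the following consequence for sets of multiples.

\begin{corollary}\label{multiples}
Let $\mathcal M$ be the set of multiples of a finite set of positive integers, and let $\delta(\mathcal M)$ be
its natural density. Then for all $n\ge1$,
\[\#\{1<m\le n:\ m/p\in\mathcal M\mbox{ for every prime }p\,|\,m\}\le n\,\delta(\mathcal M).\]
\end{corollary}

\noindent By contrast, $\#(\mathcal M\cap[1,n])$ is not bounded by any constant times $n\,\delta(\mathcal M)$.
Indeed, Erd\H{o}s \cite{er} proved that
\begin{equation}\label{erdos}
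\mbox{the density of the integers with a divisor in $(t,2t]$ tends to 0, as $t\to\infty$.}
\end{equation}
Theorem \ref{main} also gives a rate in Arratia's bound $2+o(1)$.

\begin{corollary}\label{wasserstein}
In the coupling of Theorem $\ref{main}$, $\e\sum_{p\le n}|v_p(N_n)-Z_p|\le2+O(1/\log n)$.
\end{corollary}

\subsection{Sharpness in the Esscher parameter}

The Esscher transform begins to affect the large prime factors when $\varepsilon$ is of order $1/\log n$.
Theorem \ref{main} leaves no room on this scale.

\begin{proposition}\label{sharp}
Let $\varepsilon_n\ge0$. Assume that for each $n$ in an infinite set there is a coupling in which $N_n$ divides
$PM_n^{(\varepsilon_n)}$ a.s., for some random prime $P$. Then $\varepsilon_n\log n\to0$ along this set.
\end{proposition}

\section{Proofs}\label{sec4}

\subsection{Proof of Theorem \ref{chain}}

Consider a Poisson process of points $(\eta,d)$, where $\eta>0$ and $d$ is a power of a prime $p\le n$, with
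intensity $\Lambda(d)d^{-1-\eta}\,{\rm d}\eta$. The total intensity is finite. Let $M_n^{(\varepsilon)}$ be the
product of the marks $d$ of the points with $\eta>\varepsilon$. With $u=p^{-1-\varepsilon}$, the number of
these points with mark $p^l$ is Poisson with mean $u^l/l$. Hence $v_p(M_n^{(\varepsilon)})$ has generating
function
\[z\mapsto\exp\sum_{l\ge1}\frac{u^l(z^l-1)}l=\frac{1-u}{1-uz}.\]
This gives (\ref{esscher}), and the independence of the ratios is clear.

There is no point with $\eta<\varepsilon$ with probability $\zeta_n(1+\varepsilon)/\zeta_n(1)$. Decomposing
according to the point with the smallest $\eta$, we obtain for $d\,|\,m$,
\[\p(M_n^{(0)}=m,\,D=d)=\int_0^\infty\frac{(m/d)^{-1-\varepsilon}}{\zeta_n(1+\varepsilon)}\,
\frac{\Lambda(d)}{d^{1+\varepsilon}}\,\frac{\zeta_n(1+\varepsilon)}{\zeta_n(1)}\,{\rm d}\varepsilon
=\frac1{m\,\zeta_n(1)}\,\frac{\Lambda(d)}{\log m},\]
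which is (\ref{lastjump}). $\hfill\Box$

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Admissible pairs}

All measures below are non negative and finitely supported on the positive integers. The image of $\alpha$
under $m\mapsto pm$ is denoted by $p\cdot\alpha$. The total mass of $\alpha+\beta$ is denoted by
$\|(\alpha,\beta)\|$.

A pair $(\alpha,\beta)$ with positive mass is called \emph{admissible} if $Z$ can be coupled with a random
vector $(N,\iota)$ such that
\[\p(N=m,\,\iota=1)=\frac{\alpha(m)}{\|(\alpha,\beta)\|},\qquad
\p(N=m,\,\iota=0)=\frac{\beta(m)}{\|(\alpha,\beta)\|},\]
and
\begin{equation}\label{constraint}
\sum_q(v_q(N)-Z_q)^+\le\iota,\qquad\mbox{a.s.}
\end{equation}
The zero pair is admissible by convention. Thus one deletion is still allowed for the mass in $\alpha$, and
none for the mass in $\beta$.

Admissible pairs form a convex cone, as one sees by mixing couplings. This cone contains the pairs carried by
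$\{1\}$. Moving mass at the point 1 from one component to the other does not affect admissibility.

\begin{lemma}\label{step}
Let $(\alpha_0,\beta_0)$ and $(\alpha_1,\beta_1)$ be admissible, the first pair being carried by integers prime
to $p$. Let $\alpha,\beta,\sigma$ be measures such that
\[\alpha=\alpha_0+p\cdot\alpha_1+p\cdot\sigma,\qquad\beta+\sigma=\beta_0+p\cdot\beta_1.\]
If $p\,\|(\alpha_1,\beta_1)\|\le\|(\alpha,\beta)\|$, then $(\alpha,\beta)$ is admissible.
\end{lemma}
\begin{proof}
Let $(N_i,\iota_i,Z^i)$, $i=0,1$, be couplings for the two pairs, and set
$u=\|(\alpha_1,\beta_1)\|/\|(\alpha,\beta)\|\le1/p$. By an independent choice, define $(N,\iota,Z)$ to be
\begin{itemize}
\item $(pN_1,\iota_1,Z^1)$ with $Z^1_p$ increased by 1, with probability $u$,
\item $(N_0,\iota_0,Z^0)$ with $Z^0_p$ increased by 1, with probability $1/p-u$,
\item $(N_0,\iota_0,Z^0)$ with $Z^0_p$ replaced by 0, with probability $1-1/p$.
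\end{itemize}
The lack of memory of the geometric law shows that $Z$ has the right distribution. Moreover
(\ref{constraint}) holds, because $p$ does not divide $N_0$. Hence
$(\alpha_0+p\cdot\alpha_1,\beta+\sigma)$ is admissible. Finally, on the event $\{N=m,\,\iota=0\}$, replace
$(m,0)$ by $(pm,1)$ with probability $\sigma(m)/(\beta(m)+\sigma(m))$. This preserves (\ref{constraint}) and
gives a coupling for $(\alpha,\beta)$.
\end{proof}

We shall apply this lemma to the measures
\[\U^p_x=\sum_{m\in R_p,\,m\le x}\delta_m,\qquad\LL^p_x=\sum_{m\in R_p,\,m\le x}(\log m)\,\delta_m,\qquad
\B^p_x[b]=\sum_qb_q\,\U^p_{x/q}.\]
Here $b=(b_q)$ is a non negative sequence that vanishes outside $11\le q\le p$. We write
$b(z)=\sum_{q\le z}b_q$. With $y=x/p$, splitting according to divisibility by $p$ gives
\begin{equation}\label{split}
\begin{array}{c}
\U^p_x=\U^{p'}_x+p\cdot\U^p_y,\qquad\LL^p_x=\LL^{p'}_x+p\cdot\big(\LL^p_y+(\log p)\,\U^p_y\big),\\[2mm]
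\B^p_x[b]=\B^{p'}_x[b]+p\cdot\B^p_y[b].
\end{array}
\end{equation}
Theorem \ref{main} states that $(\U^2_n,0)$ is admissible.

\subsubsection{Two families of pairs}

For $p\ge11$, define
\[Y_p=\frac{2^{\pi(p)-1}}{V_{p'}}=\frac{60}7\,\frac{E_p}{V_{p'}},\qquad X_p=pY_p,\qquad
C_{11}=38.5,\qquad C_{p'}=C_p+\frac{X_p}5.\]
Then $Y_{p'}/Y_p=2p'/(p'-1)\in[2,13/6]$ and $Y_{11}=77$. The next values, rounded up, are as follows.
\[\begin{array}{c|ccccccc}
p&13&17&19&23&29&31&37\\\hline
Y_p&166.9&354.6&748.5&1565&3242&6700&13771
\end{array}\]
In particular $X_{37}<T$, and
\begin{equation}\label{Ybounds}
Y_r<r^2\ \mbox{ if }r\le13,\qquad Y_r<4r^2\ \mbox{ if }r\le29,\qquad Y_r<16r^2\ \mbox{ if }r\le37.
\end{equation}
We also set
\[c_{11}=1.71,\qquad c_{13}=1.31,\qquad c_r=0.5\ \ (17\le r\le29),\qquad c_r=6-\pi(r)\ \ (r\ge31).\]

\begin{lemma}\label{constants}
For all $r\ge11$, we have $Y_r/2\le C_r\le X_r/5$ and
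\begin{equation}\label{entry}
\big(1+\min(1/2,\,C_r/x)\big)\log x\le\theta(r-1)+c_r,\qquad1\le x\le X_r.
\end{equation}
\end{lemma}
\begin{proof}
The first assertion holds for $r=11$. It extends by induction, since $X_r/5\le C_{r'}\le2X_r/5$,
$X_r/5\ge Y_{r'}/2$ and $2X_r\le X_{r'}$.

The left hand side of (\ref{entry}) increases on $[1,2C_r]$ and is a convex function of $\log x$ on
$[2C_r,X_r]$. So its maximum is attained at $2C_r$ or at $X_r$. For $r=11,13,17$, we have
$C_r=38.5,\ 207.9,\ 641.66\ldots$ and this maximum is less than $7.05,\ 9.05,\ 10.74$. The corresponding values
of $\theta(r-1)$ exceed $5.34,\ 7.74,\ 10.30$.

For $r\ge19$ the maximum is at most $\frac32\log(0.4X_r)$. The difference
$\frac32\log(0.4X_r)-\theta(r-1)$ is less than $-0.1,\ -1.7,\ -3.4,\ -5.5$ for $r=19,23,29,31$. By Bertrand's
postulate, $X_{r'}/X_r\le13/3$. Hence, when $r\ge31$ is replaced by $r'$, this difference decreases by at least
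$\log31-\frac32\log\frac{13}3>1$.
\end{proof}

Let $p\ge11$ and $x\ge1$. We say that the triple $(p,x,b)$ is of \emph{type A} if
\begin{itemize}
\item[(A1)] $b(s-1)\le C_s/x$, for every prime $s\in[11,p]$,
\item[(A2)] $b(p)\le\min(1/2,\,C_p/x)$.
\end{itemize}
Note that $(p,x,0)$ is always of type A. Set $a=1/100$. We say that $(p,x,b)$ is of \emph{type B} if there is
a prime $r\in[11,p]$ such that $x<X_r$ and
\begin{itemize}
\item[(B1)] $b(z)\le0.35\,z$, for $0<z<r$,
\item[(B2)] $b(z)\le\theta(\min(z,p-1))+c_r-\log x-a\nu(z)$, for $z\ge r$,
\end{itemize}
where
\[\nu(z)=\1{x>T}\,\#\{q:\ r\le q\le z,\ q<p,\ 11q^2\le x\}.\]
In the description of Subsection \ref{pres}, $r$ is the prime at which the last jump rule takes over.

\begin{proposition}\label{induction}
If $(p,x,b)$ is of type A, then $(\U^p_x,\B^p_x[b])$ is admissible. If it is of type B, then
$(\LL^p_x,\B^p_x[b])$ is admissible.
\end{proposition}

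\noindent The main task is to check the mass condition of Lemma \ref{step} for triples of type B.

\subsubsection{The mass inequality}

\begin{lemma}\label{lower}
If $p\ge41$ and $t\ge p^2$, then $\Phi_p(t)\ge t/(5\log p)$.
\end{lemma}
\begin{proof}
Theorem \ref{known} $(i)$ and $(ii)$ give $\theta(z)\ge0.9z-11$ for all $z>0$. Therefore
$\psi_p(z)\ge\theta(z)-\theta(p-1)\ge0.9(z-1.5p)$. With $u=t/(1.5p)\ge27$, identity (\ref{chebyshev}) yields
\[\Phi_p(t)\log t\ge S_p(t)\ge0.9\,t\,g,\qquad\mbox{where}\quad
g=\sum_{k\in R_p}\Big(\frac1k-\frac1u\Big)^+.\]
If $t\le p^4$, the bound $g\ge26/27$ is sufficient.

If $t>p^4$, write each positive integer as $m=dk$, where $k\in R_p$ and all prime factors of $d$ are smaller
than $p$. We have $(1/m-1/u)^+\le d^{-1}(1/k-1/u)^+$ and $\sum_dd^{-1}=1/V_p$. Hence
\[g\ge V_p\sum_{m\ge1}\Big(\frac1m-\frac1u\Big)^+\ge V_p(\log u-1)\ge\frac12V_p\log t.\]
We conclude from Theorem \ref{known} $(v)$, which gives $V_p\ge0.5/\log p$.
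\end{proof}

In the next two lemmas we fix a triple $(p,x,b)$ of type B with $x\ge p$, together with its prime $r$. We set
\[y=x/p,\qquad\mu=\log y-c_r,\qquad\vartheta=\theta(p-1)/p\le1.001,\qquad\chi=\1{x>T,\ y\ge11p}.\]
Observe that $y<Y_r$. For $z>0$, define
\[K(z)=\frac{\psi_p(pz)+b(pz)}p-\psi_p(z)-b(z)-\1{z\ge p}\log p.\]
Clearly $K(z)\ge0$ for $z<11$.

Let $e(z)=\1{x>T}\,0.02\,z/\log^2(\max(z,T))$. This function is non decreasing and satisfies
\begin{equation}\label{ebounds}
e(z)\le1.1\cdot10^{-5}z,\qquad e(z)\le5\cdot10^{-4}\,z/\log z,\qquad z>1.
\end{equation}
For $1\le z\le y$, Theorem \ref{known} $(i)$ and $(ii)$ give
\[\theta(pz)/p\ge z-2.06\sqrt{z/p}-e(z)/2,\qquad\theta(z)\le z+e(z)/2.\]
We also have $\psi_p(pz)\ge\theta(pz)-\theta(p-1)$ and
\[\psi_p(z)=\theta(z)-\theta(\min(z,p-1))+\rho(z),\qquad\mbox{where}\quad
\rho(z)=\sum_{q\ge p,\ l\ge2,\ q^l\le z}\log q.\]
Set $\Delta(z)=\vartheta+2.06\sqrt{z/p}+e(z)$. Combining these relations with (B2) and (\ref{table}), we obtain
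for $1\le z\le y$,
\begin{align}
K(z)&\ge z-b(z)-\Delta(z),&&\mbox{if }z<r,\label{K1}\\
K(z)&\ge\mu+a\nu(z)+2.6\cdot\1{z\le250}-\Delta(z)-\rho(z),&&\mbox{if }z\ge r.\label{K2}
\end{align}
Since $\mu\ge\log z-1.71$, we have moreover
\begin{equation}\label{margin}
\mu+2.6\cdot\1{z\le250}\ge\left\{\begin{array}{ll}3.28,&\mbox{if }11\le z\le y,\\
3.72,&\mbox{if }17\le z\le y.\end{array}\right.
\end{equation}

\begin{lemma}\label{positive}
We have $K(z)\ge0$ in each of the following cases:
\begin{itemize}
\item[$1.$] $z\le\min(y,p)$,
\item[$2.$] $z\le\min(y/p,16p)$,
\item[$3.$] $x>T$ and $z\le\min(y,16p)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $11\le z<r$, then (\ref{K1}) and (B1) give $K(z)\ge0.65z-3.07-e(z)>0$. So we may assume that $z\ge r$.

Suppose that $x>T$. It is enough to treat case 3. Here $r\ge41$, so that $z\le16p<p^2$, $\rho(z)=0$ and
\[\mu\ge\log41+\pi(r)-6\ge10.5+a\pi(r).\]
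Since $z\le16p$ and $z^2\le16x$, every prime $q\le z/16$ satisfies $q\le p$ and $11q^2\le x$. Therefore
$\pi(r)+\nu(z)\ge\pi(z/16)$. Furthermore $e(z)\le0.2+a\pi(z/16)$. For $z\le10^4$ this follows from the first
bound in (\ref{ebounds}). For $z>10^4$ it follows from the second one and Theorem \ref{known} $(iv)$. Then
(\ref{K2}) gives $K(z)\ge10.5-1.001-8.24-0.2>0$.

Suppose now that $x\le T$, so that $e=0$ and $\vartheta\le1$. In case 1, (\ref{K2}) and (\ref{margin}) give
$K(z)\ge3.28-3.06$. In case 2 we may assume that $z>p$. Then $r^2\le p^2<y<Y_r$, so $r\ge17$ by
(\ref{Ybounds}), and $\rho(z)=0$ because $16p<p^2$. If $r\le29$, then $z/p\le y/p^2<4$ and
$K(z)\ge\log289-0.5-1-4.12>0$. If $r\ge31$, then $K(z)\ge\log961+5-1-8.24>0$.
\end{proof}

\begin{lemma}\label{mass} We have
\[p\Big(S_p(y)+a\chi\,\Phi_p(y)+\Phi_p(y/p)\log p+\sum_qb_q\Phi_p(y/q)\Big)\le S_p(x)+\sum_qb_q\Phi_p(x/q).\]
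\end{lemma}
\begin{proof}
By (\ref{chebyshev}) and the identity $\sum_qb_q\Phi_p(t/q)=\sum_{k\in R_p}b(t/k)$, the statement is
equivalent to
\begin{equation}\label{goal}
\Sigma:=\sum_{k\in R_p}K(y/k)\ge a\chi\,\Phi_p(y).
\end{equation}
By Theorem \ref{known} $(vi)$, the right hand side is at most $0.01\,\chi\,y/\log p$. The terms with $k>y$ are
non negative. We distinguish three ranges.

\medskip\noindent\emph{First range: $y<11p$.} Here $\chi=0$, and all terms with $k>1$ are non negative since
$y/k<11$. If $y\le p$ or $x>T$, then $K(y)\ge0$ as well, by Lemma \ref{positive}.

Otherwise set $\lambda=y/p\in(1,11)$ and keep the terms $k=1$ and $k=p$. We have $e=0$, $\rho(y)=0$ and
$b(\lambda)=0$. So (\ref{K1}) and (\ref{K2}) give
\begin{align*}
\Sigma&\ge\mu+2.6\cdot\1{y\le250}-2\vartheta+\lambda-2.06(1+p^{-1/2})\sqrt\lambda\\
&\ge\mu+2.6\cdot\1{y\le250}-2\vartheta-1.061(1+p^{-1/2})^2.
\end{align*}
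If $p\le13$, then $\vartheta\le0.6$ and (\ref{margin}) gives $\Sigma\ge3.28-1.2-1.8>0$. If $p\ge17$, then
$\vartheta\le1$ and $\Sigma\ge3.72-2-1.64>0$.

\medskip\noindent\emph{Second range: $11p\le y\le16p^2$.} Since $y>Y_{11}$, we have $p\ge r\ge13$. Hence
$y\ge143$ and $\mu\ge3.65$. By case 2 of Lemma \ref{positive}, all terms with $k>1$ are non negative.

Set $t=y/11\ge p$. For $1\le z<11$, (\ref{K1}) gives $K(z)\ge z-1.002-0.572\sqrt z$. Therefore each prime
$k\in(t,2t]$ contributes at least $3.15$ to $\Sigma$, and each prime $k\in(2t,4t]$ contributes at least $0.79$.
For $k=1$, (\ref{K2}) gives
\[K(y)\ge2.6-0.572\sqrt y-\rho(y)-e(y).\]
If $\rho(y)>0$, then $y\ge p^2$, which forces $p\ge r\ge17$ by (\ref{Ybounds}). In that case $289\le y<p^3$ and
$\rho(y)=\theta(\sqrt y)-\theta(p-1)$. So in all cases $\rho(y)\le1.001\sqrt y-10.3$.

If $y\le226$, then $\chi=0$, $e=0$ and $\rho(y)=0$, so that $K(y)\ge-6$. As $13\le t<21$, the interval $(t,2t]$
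contains 23 and one of 19, 29. Thus $\Sigma\ge6.3-6>0$.

If $y>226$, then $t>20.5$ and Theorem \ref{known} $(iv)$ gives
\[\Sigma\ge\frac{2.83\,t}{\log2t}-(5.25\sqrt t-12.9)-e(y).\]
By concavity of the logarithm, $\log2t\le2.28+\sqrt t/3$. Consequently,
\[(5.25\sqrt t-12.9)\log2t\le1.75\,t+7.67\sqrt t-29.4\le2.3\,t.\]
Using $2t\le p^3$ and (\ref{ebounds}), we obtain
$\Sigma\ge(1/66-5\cdot10^{-4})\,y/\log p\ge0.01\,y/\log p$.

\medskip\noindent\emph{Third range: $y>16p^2$.} Now $p\ge r\ge41$ by (\ref{Ybounds}), and $\mu\ge7$. By (B1),
$z-b(z)\ge\min(z,7)$ for $z<r$. So (\ref{K1}), (\ref{K2}) and Theorem \ref{known} $(iii)$ give, for
$1\le z\le y$,
\[K(z)\ge\min(z,7)-1.001-0.322\sqrt z-1.43\sqrt z\,\1{z\ge p^2}-e(z).\]
The function $z-1.001-0.322\sqrt z$ is positive at $z=1.5$ and has slope larger than $0.86$ beyond this point.
Since $K\ge0$ on $[1,1.5]$, it follows that for $1\le z\le y$,
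\[K(z)\ge0.86\,(\min(z,7)-1.5)^+-F(z),\]
where $F(z)=0.322(\sqrt z-\sqrt7)^++1.43\sqrt z\,\1{z\ge p^2}+e(z)$.

By Lemma \ref{lower}, the first term contributes to $\Sigma$ the amount
\[0.86\int_{1.5}^7\Phi_p(y/v)\,{\rm d}v\ge\frac{0.86}5\log\Big(\frac{14}3\Big)\frac y{\log p}
\ge0.26\,\frac y{\log p}.\]
The function $F$ is non decreasing, and $\Phi_p(t)-1\le t/\log p$ for all $t\ge1$. Integrating by parts, we get
\begin{align*}
\sum_{k\in R_p,\,1<k\le y}F(y/k)&\le\frac y{\log p}\int_1^\infty\frac{F(z)}{z^2}\,{\rm d}z\\
&\le\Big(\frac{0.322}{\sqrt7}+\frac{2.86}{41}+\frac{0.04}{\log T}\Big)\frac y{\log p}
\le0.193\,\frac y{\log p}.
\end{align*}
Finally $\sqrt y\le y/(4p)$, so that $F(y)\le1.752\sqrt y+e(y)\le0.041\,y/\log p$. Altogether
$\Sigma\ge0.026\,y/\log p$, which proves (\ref{goal}).
\end{proof}

\subsubsection{The induction}

\noindent{\it Proof of Proposition $\ref{induction}$.} If $x<p$, both pairs are carried by $\{1\}$ and there is
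nothing to prove. We argue by induction on $\lfloor x\rfloor$ and, for fixed $\lfloor x\rfloor$, by downward
induction on $p$. So let $x\ge p$ and $y=x/p$. Both assertions are known for $(p',x)$, and for $(p,t)$ whenever
$\lfloor t\rfloor<\lfloor x\rfloor$, in particular for $t=y$.

For $w\ge0$, let $b^w$ be the sequence obtained by adding $w$ to $b_p$. By (\ref{split}),
\begin{equation}\label{splitB}
\B^p_x[b]+w\,\U^p_y=\B^p_x[b^w]=\B^{p'}_x[b^w]+p\cdot\B^p_y[b^w].
\end{equation}

\noindent\emph{Triples of type B.} Take $w=\log p-a\chi$. Then $(p',x,b^w)$ and $(p,y,b^w)$ are of type B, with
the same $r$. Indeed, $b(z)$ changes only for $z\ge p$, where it increases by $w$. When $p$ is replaced by $p'$,
the right hand side of (B2) changes in exactly the same way. When $x$ is replaced by $y$, it increases by at
least $\log p$.

We apply Lemma \ref{step} with $\sigma=w\,\U^p_y$ and
\[(\alpha_0,\beta_0)=(\LL^{p'}_x,\B^{p'}_x[b^w]),\qquad
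(\alpha_1,\beta_1)=(\LL^p_y,\B^p_y[b^w])+a\chi\,(\U^p_y,0).\]
These pairs are admissible by the induction hypothesis. The required decompositions are (\ref{split}) and
(\ref{splitB}). The mass condition follows from Lemma \ref{mass}, since $w\le\log p$.

\medskip\noindent\emph{Triples of type A with $x<X_p$.} Let $m=\lfloor x\rfloor$ and $\tilde b=(\log m)\,b$.
Then
\[(\log m)\,(\U^p_x,\B^p_x[b])=(\LL^p_x,\B^p_x[\tilde b])+\sum_{k=1}^{m-1}\log\Big(1+\frac1k\Big)(\U^p_k,0).\]
By the induction hypothesis and the previous case, it suffices to check that $(p,x,\tilde b)$ is of type B with
$r=p$. Here $\nu=0$, and (B2) follows from (A2) and (\ref{entry}).

For (B1), let $11\le z<p$ and let $s$ be the least prime larger than $z$. We use (A1) and (A2), and then
(\ref{entry}) for the prime $s$ at the point $2C_s$:
\[\tilde b(z)\le\min\Big(\frac12,\frac{C_s}x\Big)\log x\le\frac12\log(2C_s)\le\frac{\theta(z)+1.71}3
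\le0.35\,z.\]
The last inequality comes from (\ref{table}) if $z\le250$, and from $\theta(z)\le1.001z$ otherwise.

\medskip\noindent\emph{Triples of type A with $x\ge X_p$.} Take $w=X_p/(5x)=Y_p/(5y)$. By (A2) and Lemma
\ref{constants}, $b(p)\le w\le1/5$. The triple $(p',x,b^w)$ is of type A, because
$b(p)+w\le\min(2/5,\,C_{p'}/x)$. The triple $(p,y,b^w/(1-w))$ is also of type A. Indeed, (A1) holds because
$1/(1-w)\le p$, and (A2) holds because
\[\frac{b(p)+w}{1-w}\le\frac{5w}2=\frac{Y_p}{2y}\le\min\Big(\frac12,\frac{C_p}y\Big).\]
Hence the pairs
\[(\alpha_0,\beta_0)=(\U^{p'}_x,\B^{p'}_x[b^w]),\qquad(\alpha_1,\beta_1)=((1-w)\,\U^p_y,\B^p_y[b^w])\]
are admissible. We apply Lemma \ref{step} with $\sigma=w\,\U^p_y$. As $\Phi_p(y)-\Phi_p(y/p)=\Phi_{p'}(y)$, the
mass condition reads
\[\Big(\Phi_p(y)-\frac{\Phi_p(x)}p\Big)+\sum_qb_q\Big(\Phi_p(y/q)-\frac{\Phi_p(x/q)}p\Big)\le w\,\Phi_{p'}(y).\]
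By (\ref{legendre}), the left hand side is at most $\frac65\cdot\frac{12}{11}E_p=\frac{72}{55}E_p$. The right
hand side is at least $w(V_{p'}y-2E_p)\ge(\frac{12}7-\frac25)E_p=\frac{46}{35}E_p$, which is larger.
$\hfill\Box$

\medskip\noindent{\it End of the proof of Theorem $\ref{main}$.} By Proposition \ref{induction},
$(\U^{11}_x,0)$ is admissible for all $x\ge1$. It remains to treat the primes $p\le7$. For these,
\begin{equation}\label{small}
p\,\Phi_p(y)-\Phi_p(py)\le p-1,\qquad y\ge1.
\end{equation}
Indeed, the left hand side has period $\prod_{q<p}q$ and increases only at points of $R_p$. Over one period,
its values at these points are $0$ for $p=2$; $1$ for $p=3$; $3,1$ for $p=5$; and $5,0,0,3,3,6,6,1$ for $p=7$.

We show that $(\U^p_x-\delta_1,0)$ is admissible for all $x\ge1$, for $p=7,5,3,2$ in turn, by induction on
$\lfloor x\rfloor$. This pair vanishes if $x<p$. Otherwise, with $y=x/p$, we apply Lemma \ref{step} with
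\[\sigma=\delta_1,\qquad(\alpha_0,\beta_0)=(\U^{p'}_x-\delta_1,\delta_1),\qquad
(\alpha_1,\beta_1)=(\U^p_y-\delta_1,0).\]
The first pair is admissible because $(\U^{p'}_x,0)$ is, and the mass condition is (\ref{small}). Adding
$(\delta_1,0)$ then shows that $(\U^p_x,0)$ is admissible.

For $p=2$ and $x=n$, this is a coupling in which $\sum_q(v_q(N_n)-Z_q)^+\le1$. We take for $P$ the prime $q$
such that $v_q(N_n)>Z_q$ if there is one, and $P=2$ otherwise. All prime factors of $N_n$ are at most $n$, so
$N_n$ divides $PM_n$. $\hfill\Box$

\subsection{Proof of the other results in Section \ref{sec3}}

\noindent{\it Proof of Corollary $\ref{multiples}$.} Suppose that $N_n$ belongs to the set being counted. Then
$N_n$ and all its quotients by a prime factor are in $\mathcal M$. In the coupling of Theorem \ref{main}, one of
these integers divides $M_n$, so $M_n\in\mathcal M$. By the Chinese remainder theorem,
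$\p(M_n\in\mathcal M)\le\delta(\mathcal M)$. $\hfill\Box$

\medskip\noindent{\it Proof of Corollary $\ref{wasserstein}$.} Since $|u|=2u^+-u$, the expectation is at most
\[2+\sum_{p\le n}\e\big(Z_p-v_p(N_n)\big)=2+\sum_{p\le n}\sum_{l\ge1}\Big(\frac1{p^l}-
\frac{\lfloor n/p^l\rfloor}n\Big).\]
Each of the $O(n/\log n)$ terms with $p^l\le n$ is at most $1/n$. For each $p\le n$, the terms with $p^l>n$ add
up to at most $2/n$. $\hfill\Box$

\medskip\noindent{\it Proof of Proposition $\ref{sharp}$.} Fix $\eta\in(0,1)$, and set
$k=\lfloor\frac12\log_2n\rfloor$ and $t=n/2^k$. Let $G_n$ be the event that $N_n=2^kj$ for some integer
$j\in(\eta t,t]$. Then $\p(G_n)\ge2^{-k}(1-\eta-1/t)$. Let $\mathcal M_n$ be the set of multiples of the integers
$2^{k-1}j$, $j\in(\eta t,t]$. By (\ref{erdos}), $\delta(\mathcal M_n)=o(2^{-k})$.

On $G_n$, either $P\ne2$ and $2^k$ divides $M_n^{(\varepsilon_n)}$, or $P=2$ and
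$M_n^{(\varepsilon_n)}\in\mathcal M_n$. By Theorem \ref{chain}, $M_n^{(\varepsilon_n)}$ has the law of a divisor
of $M_n$, so that $\p(M_n^{(\varepsilon_n)}\in\mathcal M_n)\le\delta(\mathcal M_n)$. Hence
\[2^{-k}(1-\eta-1/t)\le2^{-k(1+\varepsilon_n)}+o(2^{-k}).\]
As $\eta$ is arbitrary, $k\varepsilon_n\to0$. $\hfill\Box$

\medskip The same sets explain why the last jump rule had to be modified. On $G_n$, it would delete the prime 2
with probability at least $1/2-o(1)$. The remaining integer would then belong to $\mathcal M_n$ with probability
at least $(\frac{1-\eta}2-o(1))2^{-k}$, so it could not be realized as a divisor of $M_n$ for large $n$.

\end{document}
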